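\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\kod}{kod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Contracting connected curves on a rational surface]{A short proof of the contraction theorem for connected curves on a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calabri and Ciliberto showed that a connected, reduced curve $D$ on a smooth rational surface $S$ with $\kod(S,D)=-\infty$ can be contracted to points by a birational map which blows up no point of a prescribed cluster. We give a short proof. By contracting $(-1)$--curves we reach a pencil of rational curves meeting $D$ at most twice. Explicit changes of variables then contract the curve and the cluster together.
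\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced curve on a smooth, projective, rational surface $S$ over $\CC$, and let $\mathfrak K$ be a \emph{cluster}, that is, a finite set of points of $S$, possibly infinitely near. The \emph{marked triple} $(S,D,\mathfrak K)$ is \emph{contractible} if some birational map from $S$ to a smooth projective surface sends every component of $D$ to a point and turns no point of $\mathfrak K$ into a curve (see \S\ref{ssec:val}). One writes $\kod(S,D)=-\infty$ when $|m(K_S+D)|$ is empty for all $m\ge1$.

The attempt to detect contractibility by the vanishing of adjoint systems began with Castelnuovo and Enriques; its history is told in \cite{CC17}. Kumar and Murthy \cite{KuMu} gave a sharp criterion for irreducible curves, and Iitaka \cite{Ii} treated curves with two components. For any number of components one has the following result.

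\begin{theorem}[{Calabri--Ciliberto, \cite[Theorem 3.1]{CC}}]\label{thm:CC}
A marked triple $(S,D,\mathfrak K)$ on a rational surface is contractible whenever $D$ is connected and $\kod(S,D)=-\infty$.
\end{theorem}

As noted in \cite{CC}, the case $\mathfrak K=\emptyset$ can also be deduced from the structure theorem of Miyanishi--Sugie and Fujita for $S\setminus D$ (see \cite{MS,Fu,Ru}). For the full statement we know only the proof in \cite{CC}. That proof passes to a small model and uses a lemma of Fujita to find the last non--empty system $|E+m(K_S+D)|$, where $E$ is a $(-1)$--curve. A member of this system is studied by means of $1$--connectedness. The resulting configurations on minimal surfaces are then contracted by elementary transformations and homaloidal nets, while the cluster is followed along each map.

Our purpose is to give a simpler proof, based on two observations.

The first, in \S\ref{sec:prel}, is that a curve with rational components is contractible, with any cluster, as soon as it meets the fibres of a ruling at most \emph{twice} (Proposition \ref{prop:two}). We treat components of $D$ and points of $\mathfrak K$ alike, as valuations of $\CC(S)$. This set of valuations does not change from one model to another, so nothing has to be followed, and one only has to choose good generators of the field. Allowing two intersections, rather than one, settles at once the case in which $-K_S-D$ is effective.

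The second, in \S\ref{sec:thm}, is that ordinary adjunction is enough to find the ruling. If $-K_S-D$ is not effective, then $K_S\cdot(K_S+D)\le0$. Hence a nef divisor $H$ which is negative on $K_S+D$ stays so when we add positive multiples of $K_S$ to it. When it reaches the boundary of the nef cone, it either descends to a surface of smaller Picard number or defines the ruling. In \S\ref{sec:appl} we record a consequence for plane curves.

No result of \cite{CC} or of the theory of open surfaces is assumed. Besides classical surface theory we use Mori's cone theorem for a smooth surface without boundary, and Remark \ref{rem:nomori} shows how to avoid even that.

Several ingredients are borrowed. Lemma \ref{lem:nef} is a form of Fujita's lemma \cite{Fu}. We include its proof, which is the construction of the Zariski decomposition \cite{Za,Fu} followed by Riemann--Roch. The estimate \eqref{eq:key} is the one in \cite[Lemma 2.9]{CC}. Moving $H$ in the direction of $K_S$ is the adjunction method of Castelnuovo and Enriques in its modern form, the minimal model program with scaling (cf.\ \cite{Re}). The substitutions in Lemma \ref{lem:torus} are de Jonqui\`eres maps, and the idea of protecting a cluster by taking such a map of high degree appears in \cite[Example 2.4 and Proposition 2.16]{CC}.

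\subsection*{Notation}
Surfaces are smooth, projective and rational. We write $K$ for $K_S$, $\rho(S)$ for the Picard number, and $h^i(Z)$, $\chi(Z)$ for $h^i(S,\cO_S(Z))$, $\chi(\cO_S(Z))$. A \emph{ruling} is a morphism $S\to\PP^1$ whose general fibre $F$ is isomorphic to $\PP^1$. Then $F$ is nef, $K\cdot F=-2$, and the generic fibre is a projective line over the function field of the base. Every rational surface other than $\PP^2$ dominates some $\FF_n$, so it has a ruling.

\section{Preliminaries}\label{sec:prel}

\subsection{Marked triples and valuations}\label{ssec:val}
A \emph{model} is a surface $X$ together with an identification $\CC(X)=\CC(S)$. The order of vanishing along an irreducible curve $C$ on a model is a \emph{divisorial valuation} $v_C$ of $\CC(S)$. Curves on two models give the same valuation exactly when they are proper transforms of each other.

Let $V$ be a finite set of divisorial valuations. Its \emph{trace} $V_X$ on a model $X$ is the sum of the curves $C\subset X$ with $v_C\in V$. We call $V$ \emph{contractible} if $V_X=0$ for some model $X$. For a birational morphism $\pi\colon X\to Y$ one has $V_Y=\pi_*V_X$. If $\pi$ blows up a point which is not the centre of a valuation in $V$, then $V_X$ is the proper transform of $V_Y$. This excludes only finitely many points of $Y$.

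Given $(S,D,\mathfrak K)$, let $V$ consist of the valuations of the components of $D$ and of the exceptional curves obtained by blowing up the points of $\mathfrak K$. Then $V_S=D$. For a birational map $f\colon S\dashrightarrow X$, the divisorial part of $f_*(D,\mathfrak K)$, as defined in \cite[\S2.3]{CC}, is the sum of those proper transforms of these curves which are curves on $X$. This is $V_X$. So the contractibility of the triple is, by definition, that of $V$.

\subsection{Contractible sets of valuations}

\begin{lemma}\label{lem:torus}
Let $V$ be a finite set of divisorial valuations of $\CC(x,y)$. Suppose that $v(y)\ne0$ for every $v\in V$ which is trivial on $\CC(x)$. Then $V$ is contractible.
\end{lemma}

\begin{proof}
If $v\in V$ is not trivial on $\CC(x)$, it restricts to a positive multiple of the order at a point $c_v\in\PP^1$. Choose a non--zero $g\in\CC(x)$ vanishing at all these points, and set
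\[
y'=y\,g(x)^n,\qquad n\gg0.
\]
Then $v(y')=v(y)+nv(g)\ne0$ for \emph{all} $v\in V$. In particular no $v\in V$ is trivial on $\CC(y')$. So the same step, with the variables exchanged, gives $x'=x\,h(y')^m$ with $v(x')\ne0$ for all $v\in V$.

We have $\CC(x',y')=\CC(x,y)$. On the model $\PP^1\times\PP^1$ with coordinates $x',y'$ there is no curve along which both coordinates have non--zero order. Hence the trace of $V$ there is zero.
\end{proof}

\begin{prop}\label{prop:two}
Let $V$ be a finite set of divisorial valuations of $\CC(S)$ and let $D=V_S$. If the components of $D$ are rational and $S$ has a ruling with $F\cdot D\le2$, then $V$ is contractible.
\end{prop}

\begin{proof}
Write $\CC(S)=\CC(x,y)$, with $x$ a coordinate on the base and $y$ a coordinate on the generic fibre. The divisorial valuations trivial on $\CC(x)$ correspond to the closed points of the generic fibre, that is, to the horizontal curves of $S$. Those in $V$ thus come from the horizontal components of $D$.

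If these components are sections, there are at most two, and we may choose $y$ so that they are among $y=0$ and $y=\infty$. Then Lemma \ref{lem:torus} applies.

Otherwise there is just one horizontal component $C$, and $F\cdot C=2$. We split it by a quadratic extension. Since $C$ is rational, we may choose $x$ so that $\CC(C)=\CC(u)$ with $u^2=x$. On the generic fibre $C$ has an equation $(y-\eta(u))(y-\eta(-u))=0$, where $\eta\in\CC(u)$ and $\eta(u)\ne\eta(-u)$. Let $W$ be the finite set of all extensions to $\CC(u,y)$ of the valuations in $V$. As before, each $v\in W$ which is not trivial on $\CC(u)$ determines a point $c_v$ of the $u$--line. Let $\Gamma$ be a set of representatives, up to sign, of the points $c_v$ other than $0,\infty$, and set
\[
w=\frac{y-\eta(u)}{y-\eta(-u)}\ \prod_{c\in\Gamma}\Big(\frac{u-c}{u+c}\Big)^n,\qquad n\gg0.
\]
Then
\begin{equation}\label{eq:uw}
v(u)\ne0\quad\text{or}\quad v(w)\ne0,\qquad\text{for every } v\in W.
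\end{equation}
Indeed, if $v$ is trivial on $\CC(u)$, it extends $v_C$, so it is the order at one of the points $y=\eta(\pm u)$, and $v(w)\ne0$. If $c_v\in\{0,\infty\}$, then $v(u)\ne0$. In the remaining case the product has a zero or a pole of order $n$ at $c_v$, so $v(w)\ne0$.

We have $\CC(u,y)=\CC(u,w)$, and the involution of this field over $\CC(x,y)$ is $(u,w)\mapsto(-u,w^{-1})$. Therefore
\[
x'=w+w^{-1}\qquad\text{and}\qquad y'=u\,(w-w^{-1})
\]
lie in $\CC(x,y)$. They generate it, because $\CC(u,w)=\CC(x',y')(w)$ has degree at most $2$ over $\CC(x',y')$. If $v\in W$ is trivial on $\CC(x')$, it is trivial on the algebraic extension $\CC(w)$, and so $v(y')=v(u)\ne0$ by \eqref{eq:uw}. Thus Lemma \ref{lem:torus} applies to $V$ in the coordinates $x',y'$.
\end{proof}

\subsection{Adjoint divisors}
If $Z$ is a non--zero effective divisor on $S$, then $h^2(K+Z)=h^0(-Z)=0$. Since $\chi(\cO_S)=1$, Riemann--Roch gives
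\begin{equation}\label{eq:pa}
h^0(K+Z)\ge 1+\tfrac12 Z\cdot(K+Z)=p_a(Z).
\end{equation}

\begin{lemma}[Fujita]\label{lem:nef}
If $\kod(S,D)=-\infty$, there is a nef divisor $H$ with $H\cdot(K+D)<0$.
\end{lemma}

\begin{proof}
Set $L=K+D$. Let $\Sigma$ be a finite set of irreducible curves with negative definite intersection matrix. There is a unique decomposition $L=P+N$ into $\QQ$--divisors with $N$ supported on $\Sigma$ and $P$ orthogonal to $\Sigma$. Call $\Sigma$ \emph{good} if $N\ge0$. The empty set is good, and a good set has at most $\rho(S)$ elements. Fix a maximal one.

Suppose that $P$ is nef. Then $P^2\ge0$ and $P\cdot K=P^2-P\cdot D\le P^2$. Taking $n>0$ with $nP$ integral, we get
\[
\chi(nP)\ge1+\tfrac12n(n-1)P^2\ge1.
\]
Moreover $h^2(nP)=h^0(K-nP)=0$, since $K-nP$ is negative on the fibre of a ruling, or on a line if $S=\PP^2$. So $|nP|$ is non--empty, and then so is $|nL|$, against the hypothesis.

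Hence $P\cdot C<0$ for some irreducible curve $C\notin\Sigma$. Let $H=C+A-B$ be the $\QQ$--divisor orthogonal to $\Sigma$, with $A,B\ge0$ supported on $\Sigma$ and without common components. From $0=H\cdot B\ge-B^2$ we get $B=0$. Thus $H$ is non--negative on every irreducible curve other than $C$, and
\[
H\cdot C=H^2,\qquad H\cdot L=H\cdot P=C\cdot P<0.
\]
If $H^2<0$, then $\Sigma\cup\{C\}$ is negative definite, and its decomposition is $L=(P-aH)+(N+aH)$ with $a=(C\cdot P)/H^2>0$. This contradicts maximality. So $H$ is nef, and it remains to clear denominators.
\end{proof}

\subsection{Extremal curves}\label{ssec:cone}
Call a curve $M\subset S$ \emph{extremal} if it is a $(-1)$--curve, or a fibre of a ruling when $S=\FF_n$, or a line when $S=\PP^2$. Then $-K\cdot M\in\{1,2,3\}$. For a rational surface, Mori's theorem (\cite{Mo}; see \cite[Theorems 1.24 and 1.28]{KM}) says that the closed convex cone $\NE(S)$ is generated by the extremal curves and by its part where $K\ge0$.

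\section{The contraction theorem}\label{sec:thm}

By \S\ref{ssec:val}, Theorem \ref{thm:CC} follows from the next statement.

\begin{theorem}\label{thm:main}
Let $V$ be a finite set of divisorial valuations of $\CC(S)$ whose trace $D=V_S$ is connected or zero. If $\kod(S,D)=-\infty$, then $V$ is contractible.
\end{theorem}

\begin{proof}
We may assume $D\ne0$. Set $L=K+D$. Since $|L|=\emptyset$, the components of $D$ are rational by \eqref{eq:pa}. We argue by induction on $\rho(S)$.

If $S=\PP^2$, then $\deg D\le2$, and Proposition \ref{prop:two} applies after blowing up a general point. Assume $S\ne\PP^2$.

\medskip
\noindent{\bf Case $K\cdot L>0$.}
Since $D$ is reduced and connected, $p_a(D)=h^1(\cO_D)\ge0$. Also $h^0(K+L)\le h^0(2L)=0$. Duality and Riemann--Roch give
\begin{equation}\label{eq:key}
h^0(-L)\ge\chi(K+L)=1+\tfrac12(2K+D)\cdot L=K\cdot L+p_a(D)>0.
\end{equation}
Thus any ruling of $S$ has $F\cdot L\le0$, that is, $F\cdot D\le2$. Proposition \ref{prop:two} applies.

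\medskip
\noindent{\bf Case $K\cdot L\le0$.}
Take $H$ as in Lemma \ref{lem:nef}. Choose an extremal curve $M$ for which
\[
t=\frac{H\cdot M}{-K\cdot M}\in\tfrac12\mathbb Z_{\ge0}
\]
is least, and put $H'=H+tK$. Then $H'$ is non--negative on the extremal curves and on the part of $\NE(S)$ where $K\ge0$, so it is nef by \S\ref{ssec:cone}. Furthermore
\[
H'\cdot M=0,\qquad H'\cdot L\le H\cdot L<0.
\]

If $M$ is a fibre on $S=\FF_n$, the class of $H'$ is a positive multiple of that of $M$. So $M\cdot L<0$, and Proposition \ref{prop:two} applies.

If $M$ is a $(-1)$--curve, let $\pi\colon S\to S'$ contract it. The trace $D'=V_{S'}=\pi_*D$ is connected or zero. We have $H'=\pi^*H''$ with $H''$ nef, and
\[
H''\cdot(K_{S'}+D')=H'\cdot L<0.
\]
Hence $\kod(S',D')=-\infty$, and $V$ is contractible by induction.
\end{proof}

\begin{remark}\label{rem:nomori}
The case $K\cdot L\le0$ can also be settled without the cone theorem. The following argument is closer to \cite{CC}, but uses a curve of least degree, as in the usual proofs of Castelnuovo's criterion.

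Among all irreducible curves with $K\cdot M<0$, choose $M$ with $H\cdot M$ least. Then $|M+L|=\emptyset$. Indeed, a member $Z$ would have $K\cdot Z<0$, hence a component $M'$ with $K\cdot M'<0$ and $H\cdot M'\le H\cdot Z<H\cdot M$. Applying \eqref{eq:pa} to $M$ and to $M+D$, we get $p_a(M)=0$ and
\[
0\ge p_a(M+D)=p_a(D)+M\cdot D-1.
\]
So $M$ is smooth and rational, $M^2\ge-1$ and $M\cdot D\le1$.

If $M^2\ge0$, blow up $M^2$ general points of $M$. It becomes a fibre of a ruling to which Proposition \ref{prop:two} applies. If $M^2=-1$, contract it. With the notation above, $L=\pi^*(K_{S'}+D')+(1-M\cdot D)M$. Thus $\kod(S',D')=-\infty$, and the induction goes on.
\end{remark}

\section{An application}\label{sec:appl}

Proposition \ref{prop:two} needs neither connectedness nor a computation of adjoint systems. It gives the following statement directly; this includes the unions of lines in \cite[Proposition 4.1]{CC}.

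\begin{prop}
A reduced plane curve $C$ of degree $d$, with rational components and a point $P$ of multiplicity at least $d-2$, is contracted to points by a Cremona transformation.
\end{prop}

\begin{proof}
Let $V$ be the set of valuations of the components of $C$. On the blow--up of $P$, the trace of $V$ meets the fibres of the ruling at most twice. By the proof of Proposition \ref{prop:two}, the trace is zero on a model $\PP^1\times\PP^1$. Blow up a general point of this model and contract the two fibres through it. The result is a model $\PP^2$ on which the trace is still zero.
\end{proof}

The bound $F\cdot D\le2$ in Proposition \ref{prop:two} cannot be raised: a general union of $d\ge9$ lines with a point of multiplicity $d-3$ is not contractible \cite[Proposition 4.11]{CC17}.

\end{document}
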